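\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,stmaryrd,enumitem}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\tr{\triangleright}
\DeclareMathOperator\Exp{Exp}
\DeclareMathOperator\Sym{Sym}

\begin{document}

\title[Equivariance and Butcher series on manifolds]{Affine equivariance, free connection algebras, and Butcher series on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which numerical integrators on manifolds can be expanded in a series of Butcher type. On Lie groups, a method has a Lie--Butcher series if and only if it commutes with translations and homomorphisms to all orders in the step size. On any class of affine connections defined by identities in the curvature and torsion, the methods that depend smoothly on the data and commute with affine maps are exactly the series in the corresponding free connection algebra. This covers symmetric and reductive homogeneous spaces. We prove the same for Riemannian manifolds, where the algebra is the free Lie-admissible algebra. We describe these algebras by trees and show that every truncated series is attained by an explicit Runge--Kutta method built from geodesics.
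\end{abstract}

\subjclass[2020]{53C05, 65L06, 17A30, 17B66}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

On vector spaces, three theorems account for the role of Butcher series in numerical integration. The rooted trees indexing the series form a basis of the free pre-Lie algebra (\citet{ChLi}). Every truncated series belongs to some Runge--Kutta method (\citet[\S 317]{Butcher}). Finally, a method has a Butcher series if and only if it respects all affine maps between vector spaces (\citet{MMMV}). The last result shows that the trees are forced on us by the geometry, however the method is constructed.

On Lie groups and homogeneous spaces, one uses Lie--Butcher series (\citet{MK95,MK99}), which take values in the free post-Lie algebra (\citet{Vallette,MuLu}). \citet{MSV} characterized the \emph{spaces} carrying this structure: a transitive post-Lie algebroid whose connection comes from a $TM$-connection is locally an action algebroid. They also observed that two of the four classes of invariant connections of \citet{Nomizu}, those of symmetric and of reductive homogeneous spaces, call for other algebras. These have since been studied by \citet{MuSt}, \citet{Stava}, and \citet{GMS}. The algebra of a general connection was investigated by \citet{Gavrilov} and \citet{AEMM}.

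This leaves the question of characterizing the \emph{methods}. To our knowledge, it has not been answered for any geometry with curvature or torsion, even for Lie groups. The classifications of \citet{MuVe}, \citet{MMMV}, and \citet{LaMu} all concern vector spaces, and they start from the invariant theory of the general linear or orthogonal group. A Lie group, however, may have few automorphisms, and a method could depend on its structure constants in an arbitrary way. The classical theory of natural operators (\citet{Epstein,KMS,Markl}) uses only local isomorphisms, and so admits many terms, such as traces, that do not belong to the connection algebra.

The purpose of this paper is to answer the question, and to establish all three theorems above, for each of Nomizu's classes, for arbitrary connections, and for Riemannian manifolds.

\subsection{Overview}

We call a method \emph{equivariant} if it commutes, to all orders in the step size, with all connection-preserving maps, invertible or not. Our main results are the following.

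Theorem~\ref{thm:main} applies to every class of connections defined by identities in the curvature and torsion. It shows that a method is equivariant and depends smoothly on the connection if and only if it has a series in the free algebra with the same identities. Theorem~\ref{thm:lie} shows that on Lie groups the second hypothesis can be dropped: \emph{the Lie--Butcher series methods are exactly the equivariant methods}. Theorem~\ref{thm:riemann} treats Riemannian manifolds, which are not defined by identities and need a different proof.

The idea behind the first two theorems is to let the method compute its own series. We apply it to a left-invariant vector field on a nilpotent group, whose Lie algebra is the truncated free algebra. To transfer the result to an arbitrary problem, we run that problem with several step sizes at once and let the step sizes coalesce. The limiting problem is nilpotent, so it receives an affine map from the group.

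The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:algebras} realizes the free algebra of each geometry on nilpotent groups and describes it by trees. As a by-product, all tensorial polynomials in a connection are generated by curvature and torsion, as conjectured by Gavrilov.
\item Section~\ref{sec:methods} defines equivariant methods and develops the two steps just described.
\item Section~\ref{sec:main} proves the main results, including a version for action algebroids. It also shows that smooth dependence on the connection cannot be omitted in general.
\item Section~\ref{sec:rk} realizes every truncated series by an explicit method. It then shows that explicit commutator-free Lie group methods keep their order on every manifold with a connection.
\end{itemize}

\section{Free algebras of connections}
\label{sec:algebras}

In this section, we attach a free algebra to each class of connections and determine its structure. All algebras are real, and all manifolds are smooth and finite-dimensional.

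\subsection{Geometries}

A \emph{framed Lie algebra} \citep{Gavrilov}, or Lie algebra with connection \citep{MSV}, is a Lie algebra $(\mathcal A,\llbracket\cdot,\cdot\rrbracket)$ with an additional bilinear product $\tr$. The basic example is $\mathfrak X(M)$, with the Jacobi--Lie bracket and $X\tr Y=\nabla_XY$. Torsion and curvature are the multilinear operations
\begin{align*}
T(X,Y)&=X\tr Y-Y\tr X-\llbracket X,Y\rrbracket,\\
R(X,Y)Z&=X\tr(Y\tr Z)-Y\tr(X\tr Z)-\llbracket X,Y\rrbracket\tr Z .
\end{align*}
The covariant derivative of a multilinear map $S\colon\mathcal A^k\to\mathcal A$ is
\[
\nabla S(Z,X_1,\dots,X_k)=Z\tr S(X_1,\dots,X_k)-\sum_i S(X_1,\dots,Z\tr X_i,\dots,X_k).
\]
Starting from $k=0$, this defines $\nabla^kf$ for $f\in\mathcal A$. We write $\nabla^{(k)}f$ for its symmetrization.

On a manifold, we denote the geodesic exponential by $\Exp$. The tensors $\nabla^{(k)}f(x)$ are the derivatives at $v=0$ of the map that sends $v\in T_xM$ to $f(\Exp_xv)$, transported back to $x$ along the geodesic. Hence any finite number of them can be prescribed arbitrarily.

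\begin{definition}
A \emph{curvature polynomial} is a multilinear expression obtained from its variables by the operations $\nabla^kT$ and $\nabla^kR$, $k\ge0$, and linear combinations. A \emph{geometry} is a set $\Sigma$ of curvature polynomials. A \emph{$\Sigma$-algebra} is a framed Lie algebra on which these polynomials vanish. A \emph{$\Sigma$-manifold} is a manifold with an affine connection for which $\mathfrak X(M)$ is a $\Sigma$-algebra.
\end{definition}

On a manifold, curvature polynomials are tensors, so their vanishing may be tested on a frame. In particular, open subsets and products of $\Sigma$-manifolds are $\Sigma$-manifolds.

\begin{example}\label{ex:geometries}
The first four geometries below are the invariant connections of \citet{Nomizu}. For the algebras, see \citep{MSV,MuSt,Stava}. In the post-Lie case, the second Lie bracket is $[\cdot,\cdot]=-T$.
\begin{center}
\begin{tabular}{lll}
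$\Sigma$ & local model & algebra\\ \hline
$T,\ R$ & vector space & pre-Lie\\
$\nabla T,\ R$ & Lie group & post-Lie\\
$T,\ \nabla R$ & symmetric space & Lie-admissible triple\\
$\nabla T,\ \nabla R$ & reductive homogeneous space & cf.\ post-Lie--Yamaguti\\
$T$ & any torsion-free connection & Lie-admissible\\
$\emptyset$ & any connection & framed Lie
\end{tabular}
\end{center}
\end{example}

A smooth map $a\colon M\to M'$ is \emph{affine} if the tensor $\beta(X,Y)=\nabla'_X(da\,Y)-da(\nabla_XY)$ vanishes. Affine maps commute with $\Exp$ and with parallel transport. We say that $a$ \emph{relates} $X$ to $X'$ if $da\circ X=X'\circ a$. If $a$ also relates $Y$ to $Y'$, then
\begin{equation}\label{eq:beta}
\beta(X,Y)=(X'\tr Y')\circ a-da(X\tr Y).
\end{equation}

\subsection{The universal examples}

Fix a geometry $\Sigma$. Let $E$ be a vector space graded in positive degrees, with finite-dimensional components, and let $L(E)$ be the free $\Sigma$-algebra on $E$. Since the defining identities are multilinear, $L(E)$ is graded, again with finite-dimensional components. Its quotient $L(E)_{\le n}$ by the elements of degree greater than $n$ is a finite-dimensional nilpotent $\Sigma$-algebra.

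Let $G_n(E)$ be the simply connected Lie group with Lie algebra $(L(E)_{\le n},\llbracket\cdot,\cdot\rrbracket)$. We identify this Lie algebra with the left-invariant vector fields, and give the group the left-invariant connection $\nabla_pq=p\tr q$. For $\lambda\ne0$, let $\delta_\lambda$ denote multiplication by $\lambda^k$ in degree $k$, as well as the group automorphism that it induces.

\begin{lemma}\label{lem:universal}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $G_n(E)$ is a $\Sigma$-manifold, and each $\delta_\lambda$ is affine.
\item $G_n(E)$ is geodesically complete, and $\Exp_x$ is a diffeomorphism for every $x$.
\item If $p\in L(E)$ vanishes under every substitution of vector fields on a $\Sigma$-manifold, then $p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims in (i) can be tested on left-invariant vector fields, where they hold by construction. It follows that $\Exp_e\circ\delta_\lambda=\delta_\lambda\circ\Exp_e$. As $\lambda\to0$, the maps $\delta_\lambda$ contract the Lie algebra to $0$ and the group to $e$. Since $\Exp_e$ is a diffeomorphism near $0$, it is therefore everywhere defined and a global diffeomorphism. Left translation gives (ii). For (iii), substitute the left-invariant fields on $G_n(E)$, with $n$ large.
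\end{proof}

When $E$ is spanned by a single generator $\bullet$ of degree one, we write simply $L=\bigoplus_nL_n$ and $G_n$. Given a vector field $f$ on a $\Sigma$-manifold, we denote the homomorphism $L\to\mathfrak X(M)$ sending $\bullet$ to $f$ by $p\mapsto p(f)$. The fields $p(f)$ are the \emph{elementary differentials} of $f$. By \eqref{eq:beta}, an affine map relating $f$ to $f'$ also relates $p(f)$ to $p(f')$.

\subsection{Trees}

Let $C(E)\subset L(E)$ be the span of the values of curvature polynomials on elements of $E$. For invariant connections, this is a familiar object.

\begin{proposition}\label{prop:C}
For the first four geometries of Example~\ref{ex:geometries}, $C(E)$ is, respectively, $E$ itself, the free Lie algebra, the free Lie triple system, and the free Lie--Yamaguti algebra on $E$.
\end{proposition}

\begin{proof}
By \citet{Nomizu} and \citet{Yamaguti}, the tangent spaces of these manifolds, with the operations $-T$ and $-R$, are precisely the finite-dimensional algebras of the respective kinds. By Lemma~\ref{lem:universal}(iii), $C(E)$ satisfies the same identities, so it is a quotient of the free algebra of that kind. Conversely, each truncation of this free algebra is the tangent space at a point of a $\Sigma$-manifold. Extending the generators to vector fields and evaluating at that point shows that the quotient map is injective.
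\end{proof}

Now let $A$ be a finite-dimensional vector space in degree one. Define graded vector spaces $\mathcal T$ and $K$ by
\begin{equation}\label{eq:trees}
\mathcal T=A\otimes\Sym(K),\qquad K=C(\mathcal T).
\end{equation}
This is a recursion, since $\mathcal T_n$ involves only $K_{<n}$, while $K_n$ involves only $\mathcal T_{\le n}$. We think of $\alpha\otimes a_1\cdots a_k$ as a tree with root $\alpha$ and unordered branches $a_i$, each branch being a curvature polynomial in smaller trees. Define a homomorphism $\varepsilon\colon L(\mathcal T)\to L(A)$ recursively by
\[
\varepsilon(\alpha\otimes a_1\cdots a_k)=\nabla^{(k)}\alpha(\varepsilon a_1,\dots,\varepsilon a_k).
\]

\begin{theorem}\label{thm:trees}
For every geometry, $\varepsilon$ restricts to a linear isomorphism $K\to L(A)$.
\end{theorem}

\begin{proof}
The image $K'=\varepsilon(K)$ contains $A$ and is closed under the operations $\nabla^kT$, $\nabla^kR$, and $\nabla^{(k)}\alpha$, for $\alpha\in A$. By the Ricci identity, $\nabla^k\alpha-\nabla^{(k)}\alpha$ is a linear combination of compositions of operations $\nabla^iT$, $\nabla^iR$, and $\nabla^j\alpha$ with $j<k$. This identity holds in $L(A)$ by Lemma~\ref{lem:universal}(iii). By induction on $k$, the space $K'$ is also closed under $\nabla^k\alpha$.

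Thus $K'$ is generated from $A$ by the operations $\nabla^kT$, $\nabla^kR$, and $\nabla^k\alpha$, a family that is closed under $\nabla$. The definition of $\nabla S$ now gives $K'\tr K'\subset K'$, by induction on the expression for the second factor. Since $K'$ is closed under $T$, it is closed under $\llbracket\cdot,\cdot\rrbracket$ too. Hence $K'=L(A)$.

For injectivity, fix $n$ and regard $K_{\le n}$ as a subspace of $T_eG_n(\mathcal T)=L(\mathcal T)_{\le n}$. For $\alpha$ in a basis of $A$, choose a vector field $f_\alpha$ on $G_n(\mathcal T)$ such that
\[
\nabla^{(k)}f_\alpha(e)(a_1,\dots,a_k)=\alpha\otimes a_1\cdots a_k\quad\text{in }L(\mathcal T)_{\le n},
\]
for all $k<n$ and $a_i\in K_{\le n}$. Substituting these fields in $\varepsilon a$ and evaluating at $e$ returns $a$, for every $a\in K_{\le n}$. This follows by induction on the degree. For a tree, it is the displayed formula. For a curvature polynomial in trees, it holds because that polynomial is a tensor, whose value at $e$ is the corresponding operation of $L(\mathcal T)_{\le n}$.
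\end{proof}

For the first three geometries, descriptions of the free algebra are due to \citep{ChLi}, \citep{Vallette,MuLu}, and \citep{MuSt}. The next statement, for $\Sigma=\emptyset$, is Gavrilov's conjecture on special polynomials \citep{Gavrilov}, of which \citet{AEMM} proved a special case.

\begin{corollary}
If a multilinear element $p$ of a free $\Sigma$-algebra defines a tensor on every $\Sigma$-manifold, then $p$ is a curvature polynomial.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:trees}, $p=q+r$, where $q$ is a curvature polynomial and each term of $r$ contains some $\nabla^{(k)}\alpha$ with $k\ge1$. Extend given vectors in $T_xM$ by parallel transport along radial geodesics. On these fields, $r$ vanishes at $x$. Hence the tensors $p$ and $q$ agree, and Lemma~\ref{lem:universal}(iii) applies.
\end{proof}

\begin{example}\label{ex:counts}
Put $\ell_n=\dim L_n$, $\ell(t)=\sum\ell_nt^n$, and $\Pi(t)=\prod(1-t^n)^{\ell_n}$. By \eqref{eq:trees}, the generating function of $\mathcal T$ is $\tau(t)=t/\Pi(t)$. Proposition~\ref{prop:C} and Witt's formula give the first three rows below. Here $\mu$ is the M\"obius function, and we use that the free Lie triple system is the odd part of the free Lie algebra.
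\begin{center}
\small
\begin{tabular}{lll}
geometry & equation & $\ell_1,\dots,\ell_6$\\ \hline
vector spaces & $\ell=\tau$ & $1,1,2,4,9,20$\\
Lie groups & $\Pi=1-\tau$ & $1,1,3,8,25,75$\\
symmetric spaces & $\ell=\sum_{k\text{ odd}}\frac{\mu(k)}k\operatorname{artanh}\tau(t^k)$ & $1,1,2,5,13,34$\\
torsion-free & $\Pi=1-t-\frac12\bigl(\ell(t)^2+\ell(t^2)\bigr)$ & $1,1,2,5,14,40$\\
all connections & $\Pi=1-t-\ell(t)^2$ & $1,1,3,10,39,156$
\end{tabular}
\end{center}
In the last two rows, a $\Sigma$-algebra amounts to a Lie algebra with an arbitrary symmetric product, or with an arbitrary product. Thus $L$ is the free Lie algebra on $\RR{\bullet}\oplus\Sym^2L$, or on $\RR{\bullet}\oplus(L\otimes L)$, and Witt's formula applies again.
\end{example}

\section{Equivariant methods}
\label{sec:methods}

We now define the methods to be classified. We compute their coefficients on nilpotent vector fields, and then show how to pass from an arbitrary vector field to a nilpotent one.

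\subsection{Methods and their series}

\begin{definition}\label{def:method}
A \emph{method} on a class of manifolds with connection assigns, to each $M$ in the class and each $f\in\mathfrak X(M)$, a smooth map $(h,x)\mapsto\Phi^f_h(x)\in M$, defined near $\{0\}\times M\subset\RR\times M$. We require that $\Phi^f_0=\mathrm{id}$ and that $\Phi_h^{\lambda f}=\Phi^f_{\lambda h}$ near $\{0\}\times M$, for $\lambda\in\RR$. Its \emph{coefficients} $\phi_n(f)\in\mathfrak X(M)$ are given by the Taylor expansion
\[
\Exp_x^{-1}\Phi^f_h(x)\sim\sum_{n\ge1}h^n\phi_n(f)(x).
\]
We also require that $\phi_n(f_s)(x)$ be smooth in $(s,x)$ whenever $f_s$ depends smoothly on finitely many parameters $s$. The method is \emph{regular} if this remains true when the connection also varies smoothly with $s$, within the class.
\end{definition}

Note that $\phi_n(\lambda f)=\lambda^n\phi_n(f)$. We do not assume that $\phi_n$ is a differential operator.

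\begin{definition}
A method is \emph{equivariant} if, whenever an affine map $a$ relates $f$ to $f'$, the maps $a\circ\Phi^f_h$ and $\Phi^{f'}_h\circ a$ agree to all orders at $h=0$. Equivalently, $a$ relates $\phi_n(f)$ to $\phi_n(f')$ for every $n$.

A method on a class of $\Sigma$-manifolds \emph{has a $\Sigma$-series} if there are $b_n\in L_n$ such that $\phi_n(f)=b_n(f)$ for all $M$, $f$, and $n$.
\end{definition}

For the pre-Lie and post-Lie geometries, $\Sigma$-series are Butcher and Lie--Butcher series. A method with a $\Sigma$-series is clearly regular and equivariant.

The map $\lambda\mapsto\phi_n(\sum_i\lambda_if_i)(x)$ is smooth and homogeneous of degree $n$, so it is a polynomial. Therefore $\phi_n(f)=\phi_n(f,\dots,f)$ for a unique symmetric multilinear map, which we also denote by $\phi_n$. By the polarization formula, this map inherits equivariance.

\subsection{Nilpotent vector fields}

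Suppose that an equivariant method is defined on $G_n$, and set
\begin{equation}\label{eq:bn}
b_n\coloneqq\phi_n(\bullet)(e)\in L_{\le n}.
\end{equation}
Since $\delta_\lambda$ relates $\bullet$ to $\lambda\bullet$, we have $\delta_\lambda b_n=\lambda^nb_n$, so $b_n\in L_n$. If the method has a $\Sigma$-series, then \eqref{eq:bn} must be its $n$th term. For vector spaces, $(G_n,\bullet)$ is a form of the system indexed by trees that is traditionally used to show the independence of elementary differentials \citep{Butcher}.

\begin{lemma}\label{lem:nilpotent}
Let $F$ be a vector field on a $\Sigma$-manifold $M$. Suppose that $p(F)$ is complete for all $p\in L$ and vanishes for $p\in L_k$, $k>n$. Then $\phi_n(F)=b_n(F)$ for every equivariant method defined on $G_n$ and $M$.
\end{lemma}

\begin{proof}
The map $p\mapsto p(F)$ is an action of the Lie algebra $L_{\le n}$ by complete vector fields. By the theorem of \citet{Palais}, it integrates to a right action of $G_n$. For $x\in M$, the orbit map $a(z)=x\cdot z$ relates each left-invariant field $p$ to $p(F)$. Since $(p\tr q)(F)=p(F)\tr q(F)$, equation \eqref{eq:beta} shows that $a$ is affine. Hence $\phi_n(F)(x)=da_e(b_n)=b_n(F)(x)$.
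\end{proof}

\subsection{Coalescing step sizes}

Fix $n$. For a smooth function $u$ of $t\in\RR$, with values in a vector space, let $I_su$ be the polynomial of degree at most $n$ that interpolates $u$ at $t=0,s,\dots,ns$. Let $I_0u$ be its Taylor polynomial at $0$. The divided differences in Newton's formula are integrals of derivatives of $u$ over simplices. Therefore $I_su$ is jointly smooth in $s\in\RR$ and in any parameters on which $u$ depends smoothly.

Let $M$ be $\RR^d$ with a connection $\nabla_XY=DY(X)+\Gamma(X,Y)$, and let $f\in\mathfrak X(M)$. On the vector space $\mathcal P$ of polynomial curves $y\colon\RR\to\RR^d$ of degree at most $n$, define connections $\nabla^s$ and vector fields $F^s$ by
\[
\Gamma^s_y(v,w)=I_s\bigl[\Gamma_{y(t)}\bigl(v(t),w(t)\bigr)\bigr],\qquad
F^s(y)=I_s\bigl[tf\bigl(y(t)\bigr)\bigr].
\]
These depend smoothly on $s$. The connection $\nabla^0$ is the lift of $\nabla$ to the tangent bundle of order $n$ (\citet{Morimoto}). For vector spaces, a first divided difference was used in a related way by \citet{McSt}, to show that affine equivariant methods are closed under differentiation.

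\begin{lemma}\label{lem:prolong}
Suppose that $M$ is a $\Sigma$-manifold.
\begin{enumerate}[label=(\roman*)]
\item For $s\ne0$ and $0\le j\le n$, the map $y\mapsto y(js)$ is affine from $(\mathcal P,\nabla^s)$ to $M$ and relates $F^s$ to $jsf$.
\item For every $s$, $(\mathcal P,\nabla^s)$ is a $\Sigma$-manifold, and
\begin{equation}\label{eq:prolong}
p(F^s)(y)=I_s\bigl[t^kp(f)\bigl(y(t)\bigr)\bigr],\qquad p\in L_k .
\end{equation}
\item The field $F^0$ on $(\mathcal P,\nabla^0)$ satisfies the hypotheses of Lemma~\ref{lem:nilpotent}.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\ne0$, evaluation at the nodes is a linear isomorphism $\mathcal P\to M^{n+1}$. It takes $\nabla^s$ to the product connection and $F^s$ to $(0,sf,\dots,nsf)$. This proves (i), and also (ii) for $s\neq0$. Curvature polynomials and elementary differentials depend continuously on $s$, so (ii) holds at $s=0$ as well.

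For $s=0$, the right-hand side of \eqref{eq:prolong} vanishes when $k>n$. Write $y=\sum_jy_jt^j$. Since $k\ge1$, the coefficient of $t^j$ in $p(F^0)(y)$ depends only on $y_0,\dots,y_{j-1}$, for every $p\in L$. The flow of $p(F^0)$ is thus obtained by successive integrations and exists for all time.
\end{proof}

\section{Equivariance and series expansions}
\label{sec:main}

In this section, we prove that equivariant methods have series expansions, first for a general geometry, then for Lie groups and their actions, and finally for Riemannian manifolds.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be any geometry. A method on the class of all $\Sigma$-manifolds has a $\Sigma$-series if and only if it is regular and equivariant. The series is unique and is given by \eqref{eq:bn}.
\end{theorem}

\begin{proof}
It remains to show that a regular, equivariant method satisfies $\phi_n(f)(x)=b_n(f)(x)$. Open inclusions are affine, so we may assume that the underlying manifold is $\RR^d$. Regard $x$ as a constant curve in $\mathcal P$.

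For $s\ne0$, Lemma~\ref{lem:prolong}(i) shows that the polynomial $\phi_n(F^s)(x)\in\mathcal P$ takes the value $(js)^n\phi_n(f)(x)$ at $t=js$, for $0\le j\le n$. Hence
\[
\phi_n(F^s)(x)=t^n\phi_n(f)(x).
\]
By regularity, this also holds at $s=0$. On the other hand, Lemmas~\ref{lem:nilpotent} and~\ref{lem:prolong} give
\[
\phi_n(F^0)(x)=b_n(F^0)(x)=t^nb_n(f)(x).\qedhere
\]
\end{proof}

We next turn to connected Lie groups, with the $(-)$-connection, for which left-invariant fields are parallel. We identify vector fields with maps $f\colon G\to\mathfrak g$ by left translation. The affine maps are those whose left-trivialized derivative is constant. These are the maps $a(x)=z\rho(x)$, with $z$ fixed and $\rho$ a homomorphism. Such a map relates $f$ to $f'$ when $f'\circ a=d\rho\circ f$.

The following theorem assumes neither regularity nor locality. Its only link between different groups is equivariance under these globally defined maps.

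\begin{theorem}\label{thm:lie}
A method on the class of connected Lie groups has a Lie--Butcher series if and only if it is equivariant. The series is unique.
\end{theorem}

\begin{proof}
Take $\Sigma=\{\nabla T,R\}$ and suppose that the method is equivariant. The parallel vector fields on $G_n$ form a Lie algebra, and they are complete by Lemma~\ref{lem:universal}(ii). They integrate to a transitive action of a simply connected group, whose orbit maps are coverings and hence diffeomorphisms. Thus $G_n$ is affinely isomorphic to a Lie group with its $(-)$-connection. So $b_n$ is defined by \eqref{eq:bn}, and uniqueness follows. By translation, it suffices to prove that $\phi_n(f)(e)=b_n(f)(e)$.

\emph{Step 1: locality.} We claim that $\phi_n(f_1,\dots,f_n)(e)=0$ if $f_1$ vanishes near $e$. Choose $v\in C^\infty(G)$ with $v(e)=0$ and $vf_1=f_1$. On $G^{n+1}$, with points $(x_0,\dots,x_n)$, define
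\[
F_1=v(x_0)\cdots v(x_n)\bigl(f_1(x_0),\dots,f_1(x_0)\bigr),\qquad
F_i=\bigl(f_i(x_0),\dots,f_i(x_0)\bigr),\quad i\ge2.
\]
The diagonal embedding relates $f_i$ to $F_i$, so it is enough to show that $\phi_n(F_1,\dots,F_n)(e)=0$.

Split each $F_i$ into its components $F_i^0,\dots,F_i^n$ in the summands of $\mathfrak g^{n+1}$, and expand by multilinearity. For each term $\phi_n(F_1^{c_1},\dots,F_n^{c_n})$, some $j\in\{0,\dots,n\}$ differs from all the $c_i$. All $n$ arguments are then tangent to the subgroup $\{x_j=e\}$, and the first vanishes on it. By equivariance under the inclusion of this subgroup, the term vanishes at $e$. This proves the claim. By symmetry and multilinearity, $\phi_n(f)(e)$ depends only on the germ of $f$ at $e$.

\emph{Step 2: reduction to matrices.} Passing to the universal cover, we may assume that $G$ is simply connected. For a finite-dimensional associative algebra $B$ with unit, let $B^\times$ be the identity component of its group of units. By Ado's theorem, $\mathfrak g$ is a Lie subalgebra of a matrix algebra $B$, and the inclusion integrates to an immersion $\rho\colon G\to B^\times$. Choose a smooth map $\hat f\colon B\to\mathfrak g$ with $\hat f\circ\rho=f$ near $e$. Then $\rho$ relates $\hat f\circ\rho$ to $\hat f$. By Step 1, we may therefore assume that $G=B^\times$ and that $f$ extends to a smooth map $B\to B$. The elementary differentials extend too, by the formulas
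\begin{equation}\label{eq:matrix}
(X\tr Y)(y)=DY(y)\bigl(yX(y)\bigr),\qquad[X,Y]=XY-YX.
\end{equation}

\emph{Step 3: coalescing inside a fixed group.} Let $\mathcal P$ be the space of $B$-valued polynomials of degree at most $n$. Let $B_s$ be $\mathcal P$ with the associative product $(y,z)\mapsto I_s[yz]$, and regard $F^s(y)=I_s[tf(y(t))]$ as a left-trivialized field on $B_s^\times$. For $s\ne0$, evaluation at the nodes is an algebra isomorphism $B_s\to B^{n+1}$. As before, this gives \eqref{eq:prolong} and
\begin{equation}\label{eq:liecoalesce}
\phi_n(F^s)(1)=t^n\phi_n(f)(1),\qquad s\neq0.
\end{equation}
By \eqref{eq:matrix} and continuity, \eqref{eq:prolong} also holds at $s=0$. In the equation $\dot y=y\,p(F^0)(y)$ on $B_0^\times$, the coefficient $y_0$ is constant and $\dot y_j$ depends only on $y_0,\dots,y_{j-1}$. Solutions thus exist and remain invertible for all time. Lemma~\ref{lem:nilpotent} now gives $\phi_n(F^0)(1)=t^nb_n(f)(1)$.

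It remains to let $s\to0$ in \eqref{eq:liecoalesce}. Let $\lambda_s\colon B_s\to\operatorname{End}(\mathcal P)$ be the left regular representation. The formula
\[
\hat F^s(Y)=\lambda_s\bigl(F^s(Y1)\bigr)
\]
defines a smooth family of vector fields on the \emph{fixed} group $\operatorname{End}(\mathcal P)^\times$. Since $\lambda_s(y)1=y$, the homomorphism $\lambda_s$ relates $F^s$ to $\hat F^s$. Therefore $\phi_n(F^s)(1)=\bigl(\phi_n(\hat F^s)(\mathrm{id})\bigr)1$, which is smooth in $s$.
\end{proof}

This extends to the action algebroids of \citep{MSV}. Consider methods, as in Definition~\ref{def:method}, whose data are a right action of a connected Lie group $G$ on $M$ and a section $f\in\Gamma(\mathfrak g\ltimes M)=C^\infty(M,\mathfrak g)$, and whose Taylor coefficients in $h$ depend smoothly on $f$. Call such a method equivariant if $a\circ\Phi_h^f$ and $\Phi_h^{f'}\circ a$ agree to all orders whenever $a(x\cdot z)=a(x)\cdot\rho(z)$ and $f'\circ a=d\rho\circ f$, for a homomorphism $\rho$.

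\begin{corollary}
A method on Lie group actions is equivariant if and only if there are elements $b_n\in L_n$ of the free post-Lie algebra such that, to all orders in $h$,
\[
\Phi_h^f(x)=x\cdot\exp\Bigl(\sum_{n\ge1}h^nb_n(f)(x)\Bigr),
\]
where $b_n(f)$ is evaluated in the post-Lie algebra $\Gamma(\mathfrak g\ltimes M)$.
\end{corollary}

\begin{proof}
The formula is evidently equivariant. Conversely, Theorem~\ref{thm:lie} proves it for groups acting on themselves. For a general action, apply equivariance to the orbit map $z\mapsto x\cdot z$. Pullback along this map is a post-Lie homomorphism $C^\infty(M,\mathfrak g)\to C^\infty(G,\mathfrak g)$, and the formula follows.
\end{proof}

\subsection{Riemannian manifolds}

A method on Riemannian manifolds may use the metric as well as the Levi-Civita connection, and regularity now refers to smooth families of metrics. The affine maps are the totally geodesic maps. The connections on $G_n$ and $\mathcal P$ need not be Riemannian, so we argue differently. The first two steps below follow the standard treatment of natural tensors \citep{ABP,Epstein,KMS}. The use of products to remove disconnected graphs goes back to \citep{MMMV}.

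\begin{theorem}\label{thm:riemann}
A method on the class of Riemannian manifolds is regular and equivariant if and only if it has a series in the free Lie-admissible algebra on one generator. The series is unique.
\end{theorem}

\begin{proof}
Suppose that the method is regular and equivariant, and fix $n$. Equivariance under open inclusions makes $\phi_n$ local.

\emph{Step 1: polynomial dependence on jets.} Let $u=(g,f)$ be a metric and a vector field near $0\in\RR^d$, with $g_{ij}(0)=\delta_{ij}$. Write $\psi(u)=\phi_n(f)(0)$ and, componentwise, $u_s(x)=u(sx)$. For $s\neq0$, the map $x\mapsto sx$ is a homothety from $g_s$ to $g$, and it relates $f_s$ to $sf$. Hence
\begin{equation}\label{eq:weight}
\psi(u_s)=s^{n-1}\psi(u).
\end{equation}
Let $u'$ be the Taylor polynomial of $u$ of degree $n-1$. Then $u_s=u'_s+s^nr_s$, where $r_s(x)$ is smooth in $(s,x)$. Regularity for the two-parameter family $u'_s+\sigma r_s$ gives $\psi(u_s)-\psi(u'_s)=O(s^n)$. By \eqref{eq:weight}, $\psi(u)=\psi(u')$.

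Thus $\psi$ is a function of the $(n-1)$-jet, and it is smooth by regularity. Give $\partial^\alpha g$, $|\alpha|\ge1$, the degree $|\alpha|$, and give $\partial^\alpha f$ the degree $|\alpha|+1$. By \eqref{eq:weight} and homogeneity in $f$, the function $\psi$ is homogeneous of degree $2n-1$. A smooth homogeneous function of variables of positive degree is a polynomial.

\emph{Step 2: a formula valid in all dimensions.} In normal coordinates at $x$, the Taylor coefficients of $g$ and $f$ are polynomials in the components of $\nabla^kR$ and $\nabla^{(k)}f$ at $x$ \citep[Appendix II]{ABP}. Under $u\mapsto u_s$, these tensors scale with weights $k+2$ and $k$. Consequently, for $w\in T_xM$, the quantity
\[
Q=\bigl\langle\phi_n(f_1,\dots,f_n)(x),w\bigr\rangle
\]
is a polynomial of weight $n-1$ in the components of $\nabla^kR$, $\nabla^{(k)}f_i$, and $w$. It is linear in $w$ and in each $f_i$, and the same polynomial serves in every orthonormal basis. Average it over $O(d)$ and apply Weyl's first fundamental theorem. This expresses $Q$ as a linear combination of complete contractions of total weight $n-1$. The factors of each are $w$, one tensor $\nabla^{(k)}f_i$ for every $i$, and some number $r$ of tensors $\nabla^kR$.

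There is a finite list of such contractions, independent of $d$. The coefficient vectors giving a correct formula in dimension $d$ form a nonempty affine space. Passing from $M$ to $M\times\RR$, and extending $f_i$ and $w$ with zero second component, changes neither $Q$ nor the contractions. These affine spaces therefore decrease with $d$, and so they have a common point.

\emph{Step 3: reduction to trees.} View each contraction as a graph, with a vertex for each factor and an edge for each pair of contracted indices. Replace $M$ by $M^m$, each $f_i$ by $f_i\times\dots\times f_i$, the point $x$ by $(x,\dots,x)$, and $w$ by $(w,0,\dots,0)$. By equivariance under the first projection, $Q$ is unchanged. A graph with $c$ components not containing $w$ is multiplied by $m^c$. Since $m$ is arbitrary, we may discard all graphs with $c>0$.

The number of indices of $\nabla^kR$ exceeds its weight by two, and that of $\nabla^{(k)}f_i$ or $w$ by one. The total number is $(n-1)+2r+n+1=2(n+r)$. Each remaining graph is thus connected, with $n+r$ edges and $n+r+1$ vertices. It is therefore a tree.

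Orient its edges toward $w$. Each vertex other than $w$ is a vector-valued tensor and has one outgoing edge. Call the vertex \emph{proper} if that edge is attached to its value index. A tree whose vertices are all proper is the inner product of $w$ with a composition of operations $\nabla^kR$ and $\nabla^{(k)}f_i$. On setting $f_1=\dots=f_n=f$, this composition becomes an elementary differential. It thus suffices to eliminate the improper vertices.

\emph{Step 4: curvature vertices.} If the outgoing edge of $\nabla^kR$ is attached to one of the four indices of $R$, the symmetries of $R$ make the vertex proper. Otherwise, use the Ricci identity to move that index to the innermost derivative, and then the second Bianchi identity to move it into $R$. Each correction term from the Ricci identity replaces the vertex by two curvature vertices joined by one edge, with $k-2$ derivatives in all. The result is again a tree. By induction on the total number of derivatives of curvature, we obtain a formula for $Q$ in which all curvature vertices are proper.

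\emph{Step 5: vector field vertices.} Fix $i$, and let $Q_i$ be the sum of those terms of the formula in which the vertex of $f_i$ is improper. We show that $Q_i=0$. Deleting these terms for $i=1,\dots,n$ in turn then completes the construction of the series.

Give $M\times M$ the metric $\frac12(g\oplus g)$. An orthonormal basis $e_a$ of $T_xM$ gives an orthonormal basis $e_a^\pm=(e_a,\pm e_a)$ at $(x,x)$. Put $F_j=f_j\times f_j$ for $j\ne i$. A component of $\nabla^{(k)}F_j$, or of a curvature derivative of $M\times M$, equals the corresponding component on $M$ if it has an even number of minus signs. Otherwise it is zero.

Define $F_i$ near $(x,x)$ by prescribing the components of $\nabla^{(k)}F_i$ at that point, for $k<n$. They are to equal those of $\nabla^{(k)}f_i$ when the value index has a plus sign and exactly one derivative index has a minus sign, and to be zero otherwise. We take $F_i$ to be the corresponding polynomial in normal coordinates and the radially parallel frame. Then $F_i$ vanishes on the diagonal. Equivariance under the diagonal embedding gives
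\[
\bigl\langle\phi_n(F_1,\dots,F_n)(x,x),(w,-w)\bigr\rangle=0 .
\]

Now evaluate the left-hand side by our formula, summing over the signs on the edges of each tree. In a nonzero term, the minus edges meet $w$ and the vertex of $F_i$ an odd number of times, and every other vertex an even number of times. In a tree, they must therefore form the path from $F_i$ to $w$. This path begins with the outgoing edge of $F_i$. So the tree contributes zero if that vertex is proper, and contributes its original value on $M$ if not. Hence $Q_i=0$.

\emph{Uniqueness.} Suppose that $p(f)=0$ on all Riemannian manifolds. In coordinates, $p(f)$ is a rational function of the jets of $g$ and $f$, so it vanishes for metrics of any signature. Given a torsion-free connection on an open set $U\subset\RR^d$, consider its Riemann extension (\citet{PaWa}), which is the metric
\[
2\,d\xi_i\,dx^i-2\,\xi_k\Gamma^k_{ij}\,dx^i\,dx^j
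\]
on $T^*U$. The Euler--Lagrange equation for $\xi_k$ is $\ddot x^k+\Gamma^k_{ij}\dot x^i\dot x^j=0$, so the projection to $U$ is affine. Every vector field on $U$ has a lift to $T^*U$. Therefore $p(f)=0$ for every torsion-free connection, and $p=0$ by Lemma~\ref{lem:universal}(iii).
\end{proof}

A method \emph{has order at least $N$} on a class if its first $N$ coefficients agree there with those of the exact flow. The exact flow is itself a regular, equivariant method, so uniqueness gives the following.

\begin{corollary}\label{cor:order}
In each of Theorems~\ref{thm:main}, \ref{thm:lie}, and~\ref{thm:riemann}, a method with a series has order at least $N$ if and only if its series agrees with that of the exact flow in $L_{\le N}$.
\end{corollary}

\begin{example}
On Riemannian manifolds, the first elementary differential with no Euclidean counterpart is $R(f,\nabla_ff)f$. By Example~\ref{ex:counts}, orders $4$, $5$, and $6$ require $9$, $23$, and $63$ conditions. On vector spaces, the numbers are $8$, $17$, and $37$.
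\end{example}

\subsection{Remarks on regularity}

For $\Sigma=\emptyset$ and $\Sigma=\{T\}$, regularity follows from equivariance. Indeed, a family of connections on $M$ with parameter space $U$ defines a single connection on $M\times U$, with no further Christoffel symbols, for which the inclusions of the slices are affine. In view of Theorem~\ref{thm:lie}, one might expect regularity to be superfluous for every geometry. The following example shows that it is not.

\begin{example}
Let $\Sigma$ consist of $\nabla T$, $R$, and $T\bigl(T(\cdot,\cdot),T(\cdot,\cdot)\bigr)$. Each tangent space of a $\Sigma$-manifold is then a Lie algebra $\mathfrak g$ with abelian derived algebra $\mathfrak g'$. Let $\sigma(\xi)$ be the semisimple part of $\operatorname{ad}_\xi|_{\mathfrak g'}$. The operators $\operatorname{ad}_\xi|_{\mathfrak g'}$ commute, so $\sigma$ is linear in $\xi$. It is also compatible with Lie algebra homomorphisms. Hence
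\[
\Phi^f_h=\Exp\bigl(hf+h^4\sigma(f)[f,f\tr f]\bigr)
\]
is an equivariant method. Its coefficient $\phi_4$ vanishes on $G_4$, whose tangent Lie algebras are nilpotent, but not on the two-dimensional nonabelian group. This method therefore has no $\Sigma$-series.
\end{example}

\section{Runge--Kutta methods}
\label{sec:rk}

In this section, we show that each truncated series is realized by an algorithm that evaluates $f$ finitely often and never differentiates it. In particular, the order conditions of Corollary~\ref{cor:order} are independent, even among such algorithms.

\begin{definition}
A \emph{geodesic Runge--Kutta method} is a finite sequence of instructions acting on a point $y$, initially $x$, and a list of vectors in $T_yM$, initially empty. Each instruction has one of three forms:
\begin{enumerate}[label=(\alph*)]
\item Append $hf(y)$ to the list.
\item Form a linear combination $v$ of the list, with prescribed real coefficients. Move $y$ to $\Exp_yv$, carrying the list along the geodesic by parallel transport.
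\item Append $\Exp_y^{-1}y'$, where $y'$ is a specified earlier value of $y$.
\end{enumerate}
The final value of $y$ is $\Phi^f_h(x)$. The method is \emph{logarithm-free} if it does not use (c).
\end{definition}

These methods are regular and equivariant on the class of all manifolds with connection. A move (b) can be undone by the move with opposite coefficients. Thus the logarithm-free methods reduce to explicit Runge--Kutta methods on vector spaces. On Lie groups, they reduce to the explicit commutator-free methods of \citet{CMO}, which include those of \citet{CrGr}.

On $G_N$, with $f=\bullet$, the instructions make sense for every $h$, by Lemma~\ref{lem:universal}(ii). They commute with dilations, so $\Phi^\bullet_h(e)=\delta_h\Phi_1^\bullet(e)$. The series of the method therefore satisfies
\begin{equation}\label{eq:endpoint}
b_1+\dots+b_N=\Exp_e^{-1}\Phi_1^\bullet(e).
\end{equation}
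The same holds for the exact flow, whose endpoint is the group exponential $\exp(\bullet)$.

Let $W\subset L_{\le N}$ be the smallest subspace containing $\bullet$ and closed under $\tr$. Let $\mathfrak w$ be the Lie algebra that it generates under $\llbracket\cdot,\cdot\rrbracket$.

\begin{lemma}\label{lem:generate}
If $T\in\Sigma$ or $\{\nabla T,R\}\subset\Sigma$, then $\mathfrak w=L_{\le N}$.
\end{lemma}

\begin{proof}
If $T=0$, then $W$ is closed under both products, so $W=L_{\le N}$. In the post-Lie case, put $W^1=W$ and $W^{k+1}=W^k+[W,W^k]$. Left multiplication by any element is a derivation of $[\cdot,\cdot]$, so $W\tr W^k\subset W^k$. The identity
\[
[v,u]\tr w=v\tr(u\tr w)-(v\tr u)\tr w-u\tr(v\tr w)+(u\tr v)\tr w
\]
then gives $W^k\tr W\subset W$, by induction. Hence $\bigcup_kW^k$ is a post-Lie subalgebra containing $\bullet$, and it equals $L_{\le N}$. Finally, $[v,u]=\llbracket v,u\rrbracket-v\tr u+u\tr v$ shows inductively that $W^k\subset\mathfrak w$.
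\end{proof}

\begin{theorem}\label{thm:rk}
Let $\Sigma$ be any geometry, and let $b_n\in L_n$ be given for $1\le n\le N$. Then there is a geodesic Runge--Kutta method whose $\Sigma$-series begins with $b_1,\dots,b_N$. If $T\in\Sigma$ or $\{\nabla T,R\}\subset\Sigma$, the method may be chosen logarithm-free.
\end{theorem}

\begin{proof}
Run the methods on $G_N$ from $e$, with $f=\bullet$ and $h=1$. For the second assertion, consider only logarithm-free methods throughout. By \eqref{eq:endpoint}, we must show that every point of $G_N$ is an endpoint.

Choose a method whose final list spans a space of the largest possible dimension, and then undo its moves in reverse order. This gives a sequence $P$ of instructions that returns to its starting point along a path with trivial parallel transport. Its list spans a subspace $V\subset L_{\le N}$ of that largest dimension. The connection and $\bullet$ are left-invariant. So running $P$ from a point $y$ appends vectors spanning the left translate $yV$, and leaves earlier vectors unchanged. By maximality, we conclude:
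\begin{equation}\label{eq:maximal}
\text{if a method begins with $P$ and ends at $y$, then its list spans $yV$.}
\end{equation}

Following $P$ by (a) shows that $\bullet\in V$. Following it by (b) shows that parallel transport along $\Exp_e(tv)$, for $v\in V$, carries $V$ to its left translates. In the left trivialization, a parallel field $w(t)$ has $\dot w(0)=-v\tr w(0)$. Hence $V\tr V\subset V$, and so $W\subset V$.

By \eqref{eq:maximal}, a method beginning with $P$ can follow any broken geodesic from $e$ that is tangent to the left translates of $V$. Such paths can be translated, concatenated, and reversed, so their endpoints form a path-connected subgroup $S\subset G_N$. By the theorem of \citet{Yamabe}, $S$ is a connected Lie subgroup. It contains $\Exp_eV$, so its Lie algebra $\mathfrak s$ contains $V$, and hence $\mathfrak w$. Lemma~\ref{lem:generate} now proves the second assertion.

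If (c) is allowed, then \eqref{eq:maximal} gives $\Exp_y^{-1}e\in yV$ for all $y\in S$. Translating by $y^{-1}$, we find $\Exp_e^{-1}S\subset V$, and differentiating at $e$ gives $\mathfrak s\subset V$. Thus $V=\mathfrak s$ contains $\bullet$ and is closed under both products. It follows that $\mathfrak s=L_{\le N}$ and $S=G_N$.
\end{proof}

Combined with Section~\ref{sec:main}, this shows that a regular, equivariant method on Riemannian manifolds agrees to any prescribed order with a logarithm-free method. Likewise, an equivariant method on Lie groups agrees to any prescribed order with an explicit commutator-free method. Our last result shows that, for logarithm-free methods, it suffices to check the order on Lie groups.

\begin{theorem}\label{thm:transfer}
If a logarithm-free geodesic Runge--Kutta method has order at least $N$ on all Lie groups, then it has order at least $N$ on every manifold with an affine connection.
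\end{theorem}

\begin{proof}
Take $\Sigma=\emptyset$, and use primes for the post-Lie geometry. The left-trivialized equations of geodesics and parallel transport on $G_N$ are $\dot v=-v\tr v$ and $\dot w=-v\tr w$. They preserve $W$, so the path of the method is tangent to the left translates of $W$. Thus $\Phi^\bullet_1(e)$ lies in the subgroup $\exp\mathfrak w$, as does $\exp(\bullet)$. By hypothesis and \eqref{eq:endpoint}, these two points have the same image under the affine homomorphism $G_N\to G'_N$. By \eqref{eq:endpoint} again, it suffices to prove that $\mathfrak w\to L'_{\le N}$ is injective.

This map is surjective by Lemma~\ref{lem:generate}. Moreover, $\mathfrak w$ is a quotient of the truncated free Lie algebra on the free nonassociative algebra in $\bullet$. The generating function of this nonassociative algebra satisfies $\tau=t/(1-\tau)$. By Example~\ref{ex:counts}, so does that of $\mathcal T'$. Since $L'$ has the graded dimensions of the free Lie algebra on $\mathcal T'$, we get $\dim\mathfrak w\le\dim L'_{\le N}$. The map is therefore an isomorphism.
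\end{proof}

\begin{remark}
Theorem~\ref{thm:transfer} needs no Lie algebra action on $M$. It does not conflict with \citep{MSV}, which concerns algebroids of finite rank. It is in the spirit of \citet{AEMM}, who attach a post-Lie algebra of infinite rank to any connection, and of \citet{GMS}, who lift Lie group methods to the holonomy bundle of an invariant connection.
\end{remark}

\section{Conclusion}

For every geometry defined by identities in the curvature and torsion, and for Riemannian geometry, three properties of a method are equivalent: it is regular and equivariant; it has a series in the free connection algebra; and it agrees to each order with a geodesic Runge--Kutta method. On Lie groups and their actions, equivariance alone characterizes Lie--Butcher series. Together with the characterization of the underlying spaces in \citep{MSV}, this determines both where these series are defined and which methods they describe.

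As for vector spaces, these statements concern Taylor coefficients in the step size, and methods defined in all dimensions. Our proof of Theorem~\ref{thm:rk} gives no useful bound on the number of stages. It also leaves open how the smaller number of Riemannian order conditions can be turned into cheaper methods than those supplied by Theorem~\ref{thm:transfer}.

\end{document}
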